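\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{coro}[propo]{Corollary}
\newtheorem{thm}[propo]{Theorem}
\newtheorem{remark}[propo]{Remark}
\newtheorem{claim}[propo]{Claim}

\def\reals{{\mathbb R}}
\def\prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\<{\langle}
\def\>{\rangle}
\def\sT{{\sf T}}
\def\id{{\rm I}}
\def\normal{{\sf N}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\cY{{\cal Y}}
\def\hSigma{\widehat{\Sigma}}
\def\eps{\varepsilon}
\def\rank{{\rm rank}}
\def\tr{{\rm tr}}
\def\sign{{\rm sign}}

\title{Implicit Regularization for Low-Rank Matrix Estimation\\ under Restricted Strong Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

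\begin{abstract}
In low-rank matrix estimation, a $p_1\times p_2$ matrix of rank $r$ is to be inferred from far fewer than $p_1p_2$ observations. Nuclear norm penalization succeeds as soon as the loss is strongly convex and smooth on low-rank matrices, with an arbitrary constant condition number.

A much studied alternative uses no penalty. One writes the matrix as $UV^{\sT}$, with factors too wide to constrain the rank, and runs gradient descent from a small initialization. Existing guarantees require a quadratic loss with restricted isometry constant $O(1/\sqrt r)$. This plays the role that irrepresentability plays for the Lasso.

We prove that near-isometry is not needed. For any convex loss, restricted strong convexity and smoothness at rank $r$ times a polylogarithmic factor suffice, whatever the restricted condition number and whatever the condition number of the target. This gives sample size and error optimal up to logarithms for correlated Gaussian designs, and bounds of the same form for logistic models and quadratic networks. For noiseless least squares no early stopping is required.
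\end{abstract}

\tableofcontents

\section{Introduction}

In trace regression we are given $n$ pairs $(Y_1,X_1),\dots,(Y_n,X_n)$, where $X_i\in\reals^{p_1\times p_2}$ and
\begin{equation}\label{eq:model}
Y_i=\<\Theta_*,X_i\>+\xi_i\,,\qquad \xi_i\sim\normal(0,\sigma^2)\,.
\end{equation}
The matrix $\Theta_*$ is unknown and has rank at most $r\ge1$. Put $p\equiv p_1+p_2$. The regime of interest is $rp\lesssim n\ll p_1p_2$, where the least squares loss
\begin{equation}\label{eq:LS}
\cL(\Theta)\equiv\frac1{2n}\sum_{i=1}^n\big(Y_i-\<\Theta,X_i\>\big)^2
\end{equation}
has a large affine space of minimizers. We write $\hSigma$ for its Hessian. Other convex losses enter in Section~\ref{sec:det}.

The classical way to pick a good estimate is to penalize the nuclear norm \cite{RFP10,CP11}. This asks little of the design. It is enough to have restricted eigenvalue bounds
\begin{equation}\label{eq:RE}
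\mu\|\Theta\|_F^2\le\<\Theta,\hSigma\Theta\>\le\beta\|\Theta\|_F^2\qquad\text{whenever }\rank(\Theta)\le q\,,
\end{equation}
where $\beta/\mu$ is any constant and $q$ is a correspondingly large multiple of $r$. The error is then of the minimax order $\sigma\sqrt{rp/n}$. The theory covers correlated designs \cite{NW11} and extends to general convex losses \cite{NRWY12}. The special case $\mu=1-\delta$, $\beta=1+\delta$ of Eq.~(\ref{eq:RE}) is the restricted isometry property (RIP) of order $q$.

Gunasekar et al.\ \cite{GWB17} observed that the penalty can apparently be dropped. They factorized $\Theta$ without restricting its rank, ran gradient descent on the factors from a point near the origin, and obtained nearly low-rank solutions. This became a basic model of implicit regularization, and it raises a question. \emph{Does the unpenalized dynamics succeed under the same kind of assumption as the penalized estimator, or does it depend on the design being nearly isometric?}

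The first recovery guarantee is due to Li, Ma and Zhang \cite{LMZ18}. They considered the factorization $UU^{\sT}$ with square $U$, and assumed RIP of order $4r$ with $\delta\lesssim1/(\kappa_*^3\sqrt r\log^2p)$, where $\kappa_*$ is the condition number of $\Theta_*$. They conjectured that a small absolute constant $\delta$ should suffice. St\"oger and Soltanolkotabi \cite{SS21} treated random initializations of any width. For the general factorization $UV^{\sT}$, Soltanolkotabi, St\"oger and Xie \cite{SSX23} proved recovery under
\begin{equation}\label{eq:old}
\delta\le c\big/(\kappa_*^3\sqrt r)\,,
\end{equation}
and Wind \cite{Win23} sharpened their bounds. All of these results need $\delta=O(1/\sqrt r)$. For a standard Gaussian design this costs $n\gtrsim r^2p$ samples. For a correlated design it may fail at every sample size, even for $r=1$.

Here we answer the question for the factorization $UV^{\sT}$ at full width: \emph{condition (\ref{eq:RE}) suffices, with arbitrary constants $\mu,\beta$, when $q$ is $r$ times a polylogarithmic factor}. In particular any RIP constant $\delta<1$ is allowed at that order. The procedure is the plain one.

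\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
{\sc Factorized gradient descent}

\smallskip
{\bf Input:} Loss $\cL$, width $w\ge p$, scale $\alpha\in(0,1)$, step size $\eta$, time $t$.

{\bf Output:} Estimate $\Theta_t=U_tV_t^{\sT}$.

\smallskip
1. Choose any $W_0=\binom{U_0}{V_0}\in\reals^{p\times w}$ whose $p$ singular values lie in $[\alpha^2,\alpha]$.

2. With $F(W)\equiv\cL(UV^{\sT})$, iterate $W_{(i+1)\eta}=W_{i\eta}-\eta\nabla F(W_{i\eta})$, and interpolate linearly between iterates. The choice $\eta=0$ stands for the gradient flow $\dot W_t=-\nabla F(W_t)$.
\end{minipage}}
\end{center}

\noindent For instance, if $w\ge2p$ and $\alpha$ is small, independent $\normal(0,\alpha^3/w)$ entries give a valid $W_0$ with probability at least $1-2e^{-cw}$.

Our starting point is an idea used by Javanmard and Montanari \cite{JM13} for the Lasso. Irrepresentability is what one needs in order to prevent \emph{any} irrelevant covariate from entering the model. They let irrelevant covariates enter, and work on the resulting superset of the true support. By a count that goes back to \cite{BRT09}, the superset is only a constant factor larger than the support: each extra covariate uses up one unit of squared gradient, and restricted eigenvalues limit the total. Least squares on the superset then removes the intruders.

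Condition (\ref{eq:old}) likewise prevents any irrelevant singular direction of $W_t$ from growing. We let such directions grow, and count them. To amplify $k$ directions by a power of $1/\alpha$, the Euclidean norm of the top $k$ singular values of the gradient must have time integral of order $\sqrt k\log(1/\alpha)$. If that norm is $O(\sqrt k/t)$, its integral is only $\sqrt k$ times the logarithm of the time horizon, so fewer than $k$ directions are ever active. On matrices of rank $k$ the loss is strongly convex, and the dynamics itself removes the intruders.

The difficulty is to prove the $1/t$ decay, because the trajectory follows no explicit reference path and is not a mirror flow \cite{LWLA22}. We show that a large gradient cannot stay nearly constant for long, since the factors would blow up. It cannot change either, unless the loss decreases.

The results are the following.
\begin{enumerate}
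\item A deterministic error bound along the trajectory, for any convex loss that is strongly convex and smooth on low-rank matrices (Theorem~\ref{thm:main}). Nothing is assumed about the condition number or the spectral gaps of $\Theta_*$.
\item For noiseless least squares, convergence of the flow as $t\to\infty$ to an interpolant close to $\Theta_*$ (Theorem~\ref{thm:limit}). The bounds of \cite{LMZ18,SSX23} concern finite times.
\item Recovery from $rp\cdot{\rm polylog}$ samples, for Gaussian designs with any well-conditioned covariance (Theorem~\ref{thm:gauss}), for logistic and robust losses with sub-exponential designs (Theorem~\ref{thm:subexp}), and for two-layer quadratic networks (Corollary~\ref{cor:net}).
\end{enumerate}
There are limits to what we prove. We need width $w\ge p$ and a step size that is zero or polynomially small, whereas \cite{SSX23} allows narrow factors and much larger steps under Eq.~(\ref{eq:old}). Our order $q$ exceeds $r$ by a factor $\log^8(1/\alpha)$, an exponent we have not optimized. We make no claim about the literal conjecture of \cite{LMZ18}, which concerns $UU^{\sT}$ and order $4r$.

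Section~\ref{sec:det} states the deterministic results and Section~\ref{sec:random} applies them to random designs. Sections~\ref{sec:proofdet} and~\ref{sec:proofrandom} contain the proofs, apart from four lemmas established in Appendix~\ref{app:lemmas}.

\subsection{An example}\label{sec:example}

A matrix version of the confounding example of \cite{JM13} shows that irrelevant directions do grow. Let $p_1=p_2=d>r$ and $\Theta_*=\sum_{i\le r}e_ie_i^{\sT}$. Let the entries of the design be standard Gaussian and uncorrelated, except that entry $(d,d)$ has correlation $a=\delta/\sqrt r$ with each of the entries $(1,1),\dots,(r,r)$, where $0<\delta<1$. With $\Delta=\Theta-\Theta_*$, the noiseless population loss is
\begin{equation}\label{eq:example}
\cL(\Theta)=\frac12\|\Delta\|_F^2+a\,\Delta_{dd}\sum_{i\le r}\Delta_{ii}\,.
\end{equation}
Its Hessian has eigenvalues $1$ and $1\pm\delta$, so RIP holds at every order with constant $\delta$.

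The negative gradient at the origin is $\Theta_*+\delta\sqrt r\,e_de_d^{\sT}$. If $\delta>1/\sqrt r$, that is $a>1/r$, the irrelevant direction grows fastest. This is exactly the range where irrepresentability fails in \cite{JM13}. In Appendix~\ref{app:example} we verify that the flow then passes close to $\delta\sqrt r\,e_de_d^{\sT}$, a matrix orthogonal to the target and larger than it in operator norm. No argument that keeps the iterates aligned with $\Theta_*$ can therefore go beyond $\delta=1/\sqrt r$. Our results cover every fixed $\delta<1$.

\subsection{Further related work}

Under conditions of the type (\ref{eq:old}), Jin et al.\ \cite{JLL23} describe the incremental growth of the rank, and Ding et al.\ \cite{DQJ22} treat noise. St\"oger and Zhu \cite{SZ24} reach $n\asymp rp\kappa_*^2$ for standard Gaussian designs, with known rank and spectral initialization. Li and Huang \cite{LH26} obtain linear rank dependence for scaled gradient descent, and list small initialization, overparametrization and the removal of $\kappa_*$ as open. Without assumptions on the design, the flow need not minimize the nuclear norm \cite{LLL21,RC20}.

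For commuting measurements the problem reduces to sparse regression \cite{VKR19}. Wu and Rebeschini \cite{WR21} analyze matrix mirror descent, which is a different dynamics when the measurements do not commute. Algorithms that control the rank explicitly are known to trade a larger rank for an arbitrary restricted condition number \cite{SGS11,JTK14}. Our theorem says that unconstrained gradient descent makes this trade by itself. At the exact rank, by contrast, the symmetric problem can have spurious local minima once $\delta>1/2$ \cite{ZSL19}.

Several tools are borrowed. Lemma~\ref{lem:count} is the volume estimate used to bound the dimension of attractors \cite{CF85}. Lemma~\ref{lem:align} is standard in landscape analysis \cite{BNS16,GJZ17}. Bounding displacement by loss decrease is the `improve or localize' principle of \cite{JNJ18}. Conservation of $U^{\sT}U-V^{\sT}V$ is classical \cite{DHL18}; see \cite{ZP26} for a recent use of conservation laws in convergence proofs. The potential behind Lemma~\ref{lem:move} is a truncated version of the matrix logarithm familiar from mirror descent \cite{WR21}.

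\subsection{Notations}

The singular values of $M$ are $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$, padded with zeros. The operator, Frobenius and nuclear norms are $\|M\|$, $\|M\|_F$ and $\|M\|_*$. We also use
\[
\|M\|_{(j)}\equiv\Big(\sum_{i\le j}\sigma_i(M)^2\Big)^{1/2}=\max\big\{\<M,H\>:\ \rank(H)\le j,\ \|H\|_F=1\big\}\,.
\]
For $M\in\reals^{p_1\times p_2}$ we set
\[
\overline M\equiv\begin{pmatrix}0&M\\M^{\sT}&0\end{pmatrix},\qquad J\equiv\begin{pmatrix}\id_{p_1}&0\\0&-\id_{p_2}\end{pmatrix},
\]
so that $\overline MJ+J\overline M=0$ and $\|\overline M\|_{(2j)}^2=2\|M\|_{(j)}^2$. Soft thresholding, $\phi_b(x)\equiv\sign(x)(|x|-b)_+$, acts on symmetric matrices through their eigenvalues. The Bregman divergence of the loss is
\[
B(\Theta',\Theta)\equiv\cL(\Theta')-\cL(\Theta)-\<\nabla\cL(\Theta),\Theta'-\Theta\>\,.
\]
Finally $L\equiv\log(1/\alpha)$ throughout.

\section{Deterministic designs}\label{sec:det}

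We proceed in three stages.
\begin{enumerate}
\item We record two facts about linear equations with symmetric coefficients, and one about factorizations.
\item We introduce the assumption on the loss and bound the error up to a time determined by the noise.
\item In the absence of noise, we follow the flow for all time.
\end{enumerate}

\subsection{Growth of the factors}

Put $G_t\equiv-\overline{\nabla\cL(\Theta_t)}$. Then $-\nabla F(W_t)=G_tW_t$, so the factors solve a linear equation with symmetric coefficients. Given a bounded, piecewise continuous family $A_t$ of symmetric $p\times p$ matrices, we call the solution of $\dot\Pi_t=A_t\Pi_t$, $\Pi_0=\id$, its \emph{propagator}. The first lemma takes the place of the support size bound of \cite{JM13}.

\begin{lemma}\label{lem:count}
For every $k\le p$ and $t\ge0$,
\[
\log\sigma_k(\Pi_t)\le\frac1{\sqrt k}\int_0^t\|A_s\|_{(k)}\,{\rm d}s\,.
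\]
\end{lemma}

The second says that the coefficients of a bounded propagator cannot remain near a matrix with large eigenvalues. Nearness is measured in a restricted Frobenius norm rather than the operator norm, and this is what saves the factor $\sqrt r$.

\begin{lemma}\label{lem:move}
Let $G$ be symmetric, let $b\ge0$, and suppose $H=\phi_b(G)$ has rank $j\ge1$. Let $\Lambda\ge2$ and $\tau=24\Lambda\|H\|_*/\|H\|_F^2$. If $\|\Pi_t\|$ and $\|\Pi_t^{-1}\|$ are at most $e^{\Lambda}$ on $[0,\tau]$, then for some $t\in[0,\tau]$,
\[
\|A_t-G\|_{(2j)}^2\ge\frac{\|H\|_F^2}{12\Lambda}\,.
\]
\end{lemma}

The third compares two factorizations.

\begin{lemma}\label{lem:align}
Let $W,W'\in\reals^{p\times w}$ have products $\Theta=UV^{\sT}$ and $\Theta'=U'V'^{\sT}$. Let $D=W'O-W$, where the orthogonal matrix $O$ minimizes $\|D\|_F$. Then, for every $R\in\reals^{p_1\times p_2}$,
\begin{align}
2\<R,\Theta'-\Theta\>&=2\<\overline RW,D\>+\<\overline R,DD^{\sT}\>\,,\label{eq:expand}\\
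\|DD^{\sT}\|_F^2&\le8\|\Theta'-\Theta\|_F^2+2\|W^{\sT}JW\|_F^2+2\|W'^{\sT}JW'\|_F^2\,.\label{eq:procrustes}
\end{align}
\end{lemma}

The three lemmas are proved in Appendix~\ref{app:lemmas}.

\subsection{Noisy problem}

Let $\cL:\reals^{p_1\times p_2}\to\reals$ be convex and differentiable, and let $\rank(\Theta_*)\le r$.

\begin{itemize}
\item[]{\bf Restricted strong convexity and smoothness (RSC).} The pair $(\cL,\Theta_*)$ satisfies RSC with parameters $(k,\kappa,\lambda)$ if the following holds. Let $\cD$ consist of $\Theta_*$ and of all $\Theta$ with $\rank(\Theta)\le k$ and $\cL(\Theta)\le\cL(0)+1$. For all $\Theta,\Theta'\in\cD$ and $1\le j\le k$,
\begin{align}
\|\Theta'-\Theta\|_F^2&\le\kappa\,B(\Theta',\Theta)\,,\label{eq:a}\\
\|\nabla\cL(\Theta')-\nabla\cL(\Theta)\|_{(j)}^2&\le\kappa\,B(\Theta',\Theta)+j\lambda^2\,,\label{eq:b}\\
\|\nabla\cL(\Theta_*)\|&\le\lambda\,.\label{eq:c}
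\end{align}
\end{itemize}
Here $\lambda\ge0$ is the noise level, the quantity that would set the penalty in nuclear norm regularization.

\begin{remark}\label{rem:LS}
For the loss (\ref{eq:LS}), we have $B(\Theta',\Theta)=\<\Delta,\hSigma\Delta\>/2$ with $\Delta=\Theta'-\Theta$, and $\<H,\hSigma\Delta\>^2\le\<H,\hSigma H\>\<\Delta,\hSigma\Delta\>$. Hence Eq.~(\ref{eq:RE}) with $q=2k\ge 2r$ implies RSC with $\kappa=2\max(\beta,1/\mu)$ and any $\lambda\ge\|\nabla\cL(\Theta_*)\|$.
\end{remark}

\begin{thm}\label{thm:main}
For every $\kappa\ge1$ there are $c_*,\alpha_*,C>0$, depending only on $\kappa$, with the following property. Let $\alpha\le\alpha_*$ and $N\equiv\alpha^{-c_*}$. Assume that
\begin{itemize}
\item[(i)] the pair $(\cL,\Theta_*)$ satisfies RSC with parameters $(k,\kappa,\lambda)$, where $k\ge rL^8$;
\item[(ii)] the numbers $p$, $k$, $\lambda$, $\|\Theta_*\|_F$, and the Lipschitz constant of $\nabla\cL$ in Frobenius norm, are at most $N$.
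\end{itemize}
Run factorized gradient descent with $0\le\eta\le\alpha^7$. Then, for all $0<t\le T\equiv\min(1/\lambda,N)$,
\begin{equation}\label{eq:mainbound}
\|\Theta_t-\Theta_*\|_F\le\frac{C\sqrt k}{t}\,,\qquad\qquad\sigma_k(W_t)\le\sqrt\alpha\,.
\end{equation}
If $\Theta_*$ and all the $\Theta_t$ are symmetric, Eqs.~(\ref{eq:a}) and (\ref{eq:b}) are needed only for symmetric members of $\cD$.
\end{thm}

The proof occupies Section~\ref{sec:proofmain}. Assumption (ii) asks only that $\alpha$ be polynomially small in the size of the problem. For such an $\alpha$, the quantity $L$ is logarithmic, and $\eta=\alpha^7$ gives a polynomial number of iterations. With $k=\lceil rL^8\rceil$, the error at time $T$ is $O(L^4\sqrt r\max(\lambda,1/N))$. For $\lambda\ge1/N$ this is the usual bound $\sqrt r\lambda$ for the penalized estimator, up to the factor $L^4$.

\subsection{Zero-noise problem}

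When $\lambda=0$, Theorem~\ref{thm:main} stops at time $N$. Afterwards the remaining directions may grow, and the count is no longer available. The estimate nevertheless stays accurate.

\begin{thm}\label{thm:limit}
Consider the loss (\ref{eq:LS}) with $\sigma=0$, and the gradient flow. Suppose that the assumptions of Theorem~\ref{thm:main} hold with $\lambda=0$, after decreasing $\alpha_*$ if necessary. Put $N_0\equiv N^{1/40}$. Assume further that $p,k,\|\Theta_*\|_F\le N_0$, and that the non-zero eigenvalues of $\hSigma$ lie in $[1/N_0,N_0]$. Then $W_t$ converges as $t\to\infty$, the limiting product satisfies $\cL(\Theta_\infty)=0$, and
\[
\|\Theta_t-\Theta_*\|_F\le\alpha^{c_*/4}\qquad\text{for all }t\in[N,\infty]\,.
\]
\end{thm}

This is proved in Section~\ref{sec:prooflimit}.

\section{Random designs}\label{sec:random}

We now take the pairs $(Y_i,X_i)$ to be i.i.d. In both theorems below, the good event does not depend on the initialization. The proofs are in Section~\ref{sec:proofrandom}.

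\subsection{Correlated Gaussian designs}

\begin{thm}\label{thm:gauss}
Consider the model (\ref{eq:model}) and the loss (\ref{eq:LS}), with noise independent of the design. Let ${\rm vec}(X_i)\sim\normal(0,\Sigma)$, where the eigenvalues of $\Sigma$ lie in $[1/K,K]$. There is $C=C(K)$ such that, if
\[
\alpha\le\max(n,\sigma,\|\Theta_*\|_F)^{-C}\,,\qquad n\ge C\,rp\,L^8\,,
\]
then the following hold with probability at least $1-Ce^{-p}$.
\begin{itemize}
\item[(a)] For $0\le\eta\le\alpha^7$ and $0<t\le\min\{\sqrt{n/p}/(C\sigma),\,\alpha^{-1/C}\}$, we have $\|\Theta_t-\Theta_*\|_F\le C\sqrt r\,L^4/t$.
\item[(b)] If $\sigma=0$ and $n\le p_1p_2/2$, the gradient flow converges and $\|\Theta_\infty-\Theta_*\|_F\le\alpha^{1/C}$.
\end{itemize}
\end{thm}

If $\sigma$, $1/\sigma$ and $\|\Theta_*\|_F$ are polynomially bounded in $n$, we may take $L=O(\log n)$. Part (a) then gives error $O(\sigma\sqrt{rp/n}\,\log^4n)$ from $n\gtrsim rp\log^8n$ samples. Already for $\Sigma=\id$, neither bound can be improved by more than logarithmic factors \cite{CP11}. The algorithm uses neither $r$ nor $\Sigma$.

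\subsection{Sub-exponential designs and other losses}

Let $Y_i$ take values in a closed set $\cY\subseteq\reals$, and let
\[
\cL(\Theta)=\frac1n\sum_{i=1}^n\ell\big(\<\Theta,X_i\>,Y_i\big)\,.
\]
Primes on $\ell$ denote derivatives in the first argument.

\begin{thm}\label{thm:subexp}
Assume that, for some $K\ge1$,
\begin{itemize}
\item[(i)] $\E\exp(|\<H,X_1\>|/K)\le2$ and $\E\<H,X_1\>^2\ge1/K$ whenever $\|H\|_F=1$;
\item[(ii)] on $\reals\times\cY$, we have $|\ell'|\le1$ and $0<\ell''\le1$, and $\ell''$ is continuous;
\item[(iii)] $\E\nabla\cL(\Theta_*)=0$, $\|\Theta_*\|_F\le K$ and $\E|Y_1|\le K$.
\end{itemize}
There is $C=C(K,\ell)$ such that the following holds if $\alpha\le n^{-C}$, $n\ge CrpL^8$ and $0\le\eta\le\alpha^7$. With probability at least $1-Ce^{-p}$,
\begin{equation}\label{eq:subexp}
\|\Theta_t-\Theta_*\|_F\le\frac{C\sqrt r\,L^4}{t}\qquad\text{for all }\ 0<t\le\frac1C\sqrt{\frac np}\,.
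\end{equation}
\end{thm}

Examples are well-specified logistic regression, and regression with $\ell(u,y)=\log\cosh(u-y)$ under independent, symmetric, integrable noise. The design may consist of rank-one matrices $X_i=x_iz_i^{\sT}$ with independent standard Gaussian vectors $x_i,z_i$. Such a design does not satisfy RIP when $n\ll p_1p_2$.

For the last application, let $p_1=p_2=d$ and $x\sim\normal(0,\id_d)$. Consider a two-layer network with centered quadratic activations and output weights $\pm1$:
\[
f(x)=\sum_l\big(\<a_l^+,x\>^2-\|a_l^+\|_2^2\big)-\sum_l\big(\<a_l^-,x\>^2-\|a_l^-\|_2^2\big)\,.
\]
If $A_\pm$ has columns $a_l^\pm$, then $f(x)=\<\Theta,xx^{\sT}-\id\>$ with $\Theta=A_+A_+^{\sT}-A_-A_-^{\sT}$.

\begin{coro}\label{cor:net}
Let $X_i=x_ix_i^{\sT}-\id$, let $\Theta_*$ be symmetric, and assume (ii) and (iii) of Theorem~\ref{thm:subexp}. Suppose that initially $\sqrt2A_+$ and $\sqrt2A_-$ each have $d$ singular values in $[\alpha^2,\alpha]$. Train $(A_+,A_-)$ by gradient flow, or by gradient descent with step at most $\alpha^7/2$. Then Eq.~(\ref{eq:subexp}) holds, under the same conditions on $\alpha$ and $n$ and with the same probability.
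\end{coro}

Thus $dr\cdot{\rm polylog}$ samples suffice, however wide the network. The network result of \cite{LMZ18}, which is for the noiseless square loss and a modified algorithm, needs $dr^5\kappa_*^6$ samples up to logarithms.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:limit}}\label{sec:proofdet}

In this section $C,c,c_0,c_1,c_2$ are positive constants that depend only on $\kappa$, and $C,c$ may change from line to line. They do not depend on $c_*$ or $\alpha_*$. We choose $c_*$ so small that each of the finitely many powers $N^C$ below is at most $\alpha^{-1/20}$. We then choose $\alpha_*$ so small that $L$, $N$ and $N_0$ exceed any required constant.

Both proofs use the following lemma, which turns progress over short windows into a rate. It is proved in Appendix~\ref{app:decay}.

\begin{lemma}\label{lem:decay}
Let $\cE_t$ be continuous and non-increasing on $[0,T']$, and let $\Gamma>0$, $\eps_0\ge0$. Suppose that whenever $\cE_s=\eps^2$ with $\eps>\eps_0$ and $s+\Gamma/\eps\le T'$, there is $t\in(s,s+\Gamma/\eps]$ with
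\begin{equation}\label{eq:progress}
\cE_s-\cE_t\ge\frac{\eps^3}{\Gamma}\,(t-s)\,.
\end{equation}
Then $\cE_t\le\max(\eps_0,8\Gamma/t)^2$ for all $t\in(0,T']$.
\end{lemma}

We apply it to the excess loss $\cE_t\equiv\cL(\Theta_t)-\cL(\Theta_*)$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Let $T_1\in(0,T]$ be the largest time such that
\begin{equation}\label{eq:boot}
\|W_t\|\le N^2\,,\qquad\sigma_k(W_t)\le\sqrt\alpha\qquad\text{for all }t\le T_1\,.
\end{equation}
We prove the error bound on $(0,T_1]$, and then show that both inequalities in Eq.~(\ref{eq:boot}) are strict. By continuity this forces $T_1=T$. All times below lie in $[0,T_1]$. We put $\nu\equiv\alpha^{1/5}$, and note that $\max(\lambda,\nu)\le1/T$.

\subsubsection{Preliminary estimates}

\emph{Descent.} We claim that $\dot W_t=A_tW_t$ with $A_t$ symmetric, and that
\begin{equation}\label{eq:descent}
\|A_t-G_t\|_F\le\alpha^6\,,\qquad\dot\cE_t\le-\frac12\|\dot W_t\|_F^2\,,\qquad\|G_tW_t\|_F\le\frac32\|\dot W_t\|_F\,,
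\end{equation}
where derivatives are taken from the right. For the flow this is clear with $A_t=G_t$.

For $\eta>0$, let $t'$ be the largest multiple of $\eta$ not exceeding $t$. Then $\dot W_t=G_{t'}W_{t'}$, so we can take $A_t=G_{t'}(\id+(t-t')G_{t'})^{-1}$. By assumption (ii), the maps $W\mapsto\nabla\cL(UV^{\sT})$ and $\nabla F$ are bounded by $N^C$ and are $N^C$-Lipschitz on $\{\|W\|\le N^2\}$. Hence $\|A_t-G_t\|_F\le\eta N^C\le\alpha^6$, and
\[
\|G_tW_t-\dot W_t\|_F\le\eta N^C\|\dot W_t\|_F\le\frac12\|\dot W_t\|_F\,.
\]
Since $\dot\cE_t=-\<G_tW_t,\dot W_t\>$, the claim follows.

\smallskip\noindent\emph{Conservation.} Let $\Pi_t$ be the propagator of $A_t$. From $W_t=\Pi_tW_0$ and $\sigma_p(W_0)\ge\alpha^2$ we get $\|\Pi_t\|\le N^2\alpha^{-2}$. Since $G_t$ anticommutes with $J$, we have $\|A_tJ+JA_t\|\le2\alpha^6$. Integrating the derivative of $\Pi_t^{\sT}J\Pi_t$ gives
\[
\|\Pi_t^{\sT}J\Pi_t-J\|\le2N^5\alpha^2\le1/2\,.
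\]
Using $\Pi_t^{-1}=(\Pi_t^{\sT}J\Pi_t)^{-1}\Pi_t^{\sT}J$, we conclude that
\begin{equation}\label{eq:conserve}
\|\Pi_t\|,\ \|\Pi_t^{-1}\|\le\alpha^{-5/2}\,,\qquad\|W_t^{\sT}JW_t\|_F\le2\sqrt p\,\alpha^2\,.
\end{equation}
The singular value decomposition of $\Theta_*$ provides $W_*\in\reals^{p\times w}$ with product $\Theta_*$, rank at most $r$, and $W_*^{\sT}JW_*=0$. For any two matrices among $0$, $W_*$ and the $W_t$, Eq.~(\ref{eq:procrustes}) therefore gives
\begin{equation}\label{eq:DD}
\|DD^{\sT}\|_F\le3\|\Theta'-\Theta\|_F+\nu\,.
\end{equation}

\smallskip\noindent\emph{RSC along the trajectory.} By Eq.~(\ref{eq:boot}), $\sigma_k(\Theta_t)\le N^2\sqrt\alpha$. Let $\Theta_t^\circ$ be a best rank-$k$ approximation of $\Theta_t$, taken symmetric if $\Theta_t$ is. By assumption (ii), replacing $\Theta_t$ by $\Theta^\circ_t$ changes the loss, and each side of Eqs.~(\ref{eq:a}) and (\ref{eq:b}), by at most $N^C\sqrt\alpha$. Also $\cL(\Theta_t)\le\cL(\Theta_0)\le\cL(0)+N^C\alpha^2$, so $\Theta_t^\circ\in\cD$. Consequently,
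\begin{equation}\label{eq:transfer}
\text{Eqs.~(\ref{eq:a}), (\ref{eq:b}) hold on }\{\Theta_*\}\cup\{\Theta_t\}_{t\le T_1}\text{, with }\nu^2\text{ added on the right.}
\end{equation}

We deduce that, for any $\eps\ge\sqrt k/T$,
\begin{equation}\label{eq:star}
\cE_t\le\eps^2\quad\Longrightarrow\quad\|\Theta_t-\Theta_*\|_F+\|G_t\|_{(k)}\le C\eps\,.
\end{equation}
Indeed, let $\Delta=\Theta_t-\Theta_*$. Since $\sigma_{2k}(\Delta)\le N^2\sqrt\alpha$ and $\eps\ge\max(\sqrt k\lambda,\nu)$, Eq.~(\ref{eq:c}) gives
\[
B(\Theta_t,\Theta_*)\le\cE_t+\lambda\|\Delta\|_*\le2\eps^2+\sqrt2\,\eps\|\Delta\|_F\,.
\]
Together with $\|\Delta\|_F^2\le\kappa B(\Theta_t,\Theta_*)+\nu^2$, this yields $\|\Delta\|_F\le C\eps$ and $B(\Theta_t,\Theta_*)\le C\eps^2$. The bound on $G_t$ then follows from Eq.~(\ref{eq:b}) with $j=k$ and from Eq.~(\ref{eq:c}).

\subsubsection{Progress over a window}

\begin{propo}\label{pro:progress}
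There is $c_0\in(0,1]$ such that the hypothesis of Lemma~\ref{lem:decay} holds on $[0,T_1]$ with $\eps_0=\sqrt k/T$ and $\Gamma=\sqrt k/c_0$.
\end{propo}

\begin{proof}
The other constants in this proof do not depend on $c_0$. Fix $s$ and $\eps$ as in Lemma~\ref{lem:decay}, and write $G=G_s$, $W=W_s$ and $\rho=\eps^3/\Gamma$. Suppose that Eq.~(\ref{eq:progress}) fails for every $t\in(s,s+\Gamma/\eps]$. By Eq.~(\ref{eq:descent}), letting $t\downarrow s$ for the first bound and using Cauchy--Schwarz for the second,
\begin{equation}\label{eq:slow}
\|GW\|_F^2\le\frac92\rho\,,\qquad\|W_t-W\|_F^2\le2\rho\,(t-s)^2\quad\text{for }t\in[s,s+\Gamma/\eps]\,.
\end{equation}

\smallskip\noindent\emph{Step 1: the gradient is large in $r$ directions.} Apply Lemma~\ref{lem:align} with $W'=W_*$. By Eqs.~(\ref{eq:DD}) and (\ref{eq:star}), $\|DD^{\sT}\|_F\le C\eps$. As $\sigma_{2k}(D)\le\sqrt\alpha$, it follows that
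\[
\|D\|_F^2\le\sqrt{2k}\,\|DD^{\sT}\|_F+p\alpha\le C\sqrt k\,\eps\,.
\]
Let $Q$ be the orthogonal projector onto the row space of $W_*O$. Then $D(\id-Q)=-W(\id-Q)$, whence
\[
\<G,DD^{\sT}\>=\<G,DQD^{\sT}\>-\<GW,D(\id-Q)\>\,.
\]
The matrix $DQD^{\sT}$ has rank at most $r$, and $0\preceq DQD^{\sT}\preceq DD^{\sT}$. Convexity of $\cL$ and Eq.~(\ref{eq:expand}) now give
\begin{align*}
2\eps^2\le-2\<\nabla\cL(\Theta_s),\Theta_*-\Theta_s\>&\le3\|GW\|_F\|D\|_F+\|G\|_{(r)}\|DD^{\sT}\|_F\\
&\le C\sqrt{c_0}\,\eps^2+C\eps\,\|G\|_{(r)}\,.
\end{align*}
For $c_0$ small enough we obtain $\|G\|_{(r)}\ge2c_1\eps$.

\smallskip\noindent\emph{Step 2: choice of a threshold.} Let $h(b)\equiv\|\phi_b(G)\|_F$ and $b_0\equiv c_1\eps/\sqrt r$. Then $h(b_0)\ge\|G\|_{(r)}-b_0\sqrt r\ge c_1\eps$. By Eq.~(\ref{eq:star}) and $k\ge rL^8$, we have $\sigma_k(G)\le C\eps/\sqrt k\le b_0/2$. Hence $h(b_0/2)\le\|G\|_{(k)}\le C\eps$.

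Let $b$ maximize $b\,h(b)^2$ over $[b_0,\infty)$. Put $H=\phi_b(G)$, $h=h(b)$ and $j=\rank(H)$, so that $1\le j<k$. By maximality,
\begin{equation}\label{eq:level}
bh^2\ge\frac{c_1^3\eps^3}{\sqrt r}\,,\qquad h(mb)^2\le\frac{h^2}m\quad\text{for all }m\ge1\,.
\end{equation}
Moreover $h(b/2)^2\le Ch^2$. If $b\ge2b_0$ this follows from maximality. Otherwise $h^2\ge h(b_0)^2/2\ge c\eps^2$, while $h(b/2)\le h(b_0/2)\le C\eps$. For $x>b$, the number $(x-b/2)^2$ is at least $b^2/4$ and at least $2b(x-b)$. Summing over the singular values of $G$ that exceed $b$, we get
\begin{equation}\label{eq:Hsize}
j\le Ch^2/b^2\,,\qquad\|H\|_*\le Ch^2/b\,.
\end{equation}

\smallskip\noindent\emph{Step 3: the gradient has to move.} Let $\tau=120L\|H\|_*/h^2$. Then
\[
\tau\le CL/b\le CL\sqrt r/\eps\le\Gamma/\eps\,.
\]
The propagator of $(A_{s+u})_{u\ge0}$ is $\Pi_{s+u}\Pi_s^{-1}$. By Eq.~(\ref{eq:conserve}), Lemma~\ref{lem:move} applies with $\Lambda=5L$, and provides a time $t\in[s,s+\tau]$. Write $B=B(\Theta_t,\Theta_s)$. Using Eqs.~(\ref{eq:descent}) and (\ref{eq:transfer}),
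\[
\frac{h^2}{60L}\le\|A_t-G\|_{(2j)}^2\le4\kappa B+4j\lambda^2+6\nu^2\,.
\]
Since $\eps\ge\sqrt k/T$, we have $b\ge c_1L^4/T\ge c_1L^4\max(\lambda,\nu)$. By Eq.~(\ref{eq:Hsize}), this gives $j\lambda^2+\nu^2\le Ch^2/L^8$. For $L$ large we conclude that
\begin{equation}\label{eq:Blower}
B\ge c_2h^2/L\ge\nu^2\,.
\end{equation}

\smallskip\noindent\emph{Step 4: moving the gradient costs loss.} Now let $D$ be given by Lemma~\ref{lem:align} with $W'=W_t$. Since $\cL(\Theta_t)\le\cL(\Theta_s)$, we have $B\le-\<\nabla\cL(\Theta_s),\Theta_t-\Theta_s\>$. Hence Eqs.~(\ref{eq:expand}) and (\ref{eq:slow}) give
\begin{equation}\label{eq:Bupper}
\|D\|_F^2\le2\rho\tau^2\,,\qquad2B\le6\rho\tau+\<G,DD^{\sT}\>\,.
\end{equation}
By Eqs.~(\ref{eq:DD}), (\ref{eq:transfer}) and (\ref{eq:Blower}), $\|DD^{\sT}\|_F\le C\sqrt B$. Split $G$ into $\phi_{mb}(G)$ and a remainder of operator norm at most $mb$. Using Eqs.~(\ref{eq:level}) and (\ref{eq:Blower}),
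\[
\<G,DD^{\sT}\>\le h(mb)\|DD^{\sT}\|_F+mb\|D\|_F^2\le C\sqrt{L/m}\;B+2mb\rho\tau^2\,.
\]
Take $m$ to be a constant multiple of $L$, large enough that the first term is at most $B$. Then
\[
\frac{c_2h^2}L\le B\le6\rho\tau+2mb\rho\tau^2\le\frac{C\rho L^3}b\,.
\]
Therefore $\rho\ge c\,bh^2/L^4\ge c\,\eps^3/(\sqrt rL^4)\ge c\,\eps^3/\sqrt k$. As $\rho=c_0\eps^3/\sqrt k$, this is a contradiction when $c_0$ is small.
\end{proof}

\subsubsection{Counting the active directions}

Lemma~\ref{lem:decay} and Proposition~\ref{pro:progress} give $\cE_t\le Ck/t^2$. By Eq.~(\ref{eq:star}),
\begin{equation}\label{eq:rate}
\|\Theta_t-\Theta_*\|_F+\|G_t\|_{(k)}\le C\sqrt k/t\qquad\text{on }(0,T_1]\,.
\end{equation}
By assumption (ii), we also have $\cE_t\le1+\lambda\sqrt p\,\|\Theta_*\|_F+N\|\Theta_*\|_F^2/2\le N^4$. So Eq.~(\ref{eq:star}) with $\eps=N^2$ bounds the left side of Eq.~(\ref{eq:rate}) by $CN^2$. Applying Eq.~(\ref{eq:DD}) to the pair $(0,W_t)$, we get $\|W_t\|\le CN<N^2$.

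If $k>p$, then $\sigma_k(W_t)=0$. Otherwise Lemma~\ref{lem:count} yields
\[
\log\sigma_k(\Pi_t)\le N\alpha^6+C\int_0^N\min\Big(N^2,\frac1s\Big)\,{\rm d}s\le C\log N\,,
\]
and so $\sigma_k(W_t)\le\alpha N^C<\sqrt\alpha$. Both inequalities in Eq.~(\ref{eq:boot}) are strict. Hence $T_1=T$, and Eq.~(\ref{eq:mainbound}) follows. The last assertion of the theorem holds because RSC was applied only to $\Theta_*$ and the matrices $\Theta_t^\circ$. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}\label{sec:prooflimit}

Here $T=N$, $A_t=G_t$ and $\cE_t=\cL(\Theta_t)\ge0$. Let $T_2$ be the first time at which $\|W_t\|=N^2$, or $\infty$ if there is none. The previous proof shows that $T_2>N$. For the flow, $\Pi_t^{\sT}J\Pi_t=J$ exactly, so Eq.~(\ref{eq:conserve}) holds on $[0,T_2)$.

We check the hypothesis of Lemma~\ref{lem:decay} on $[0,T']$, for any $T'<T_2$, with $\eps_0=0$ and $\Gamma=N_0^5$. Suppose that it fails at $s$, and put $\rho=\eps^3/\Gamma$. Then Eq.~(\ref{eq:slow}) holds. By the assumption on $\hSigma$, the number $h\equiv\|G_s\|_F$ satisfies $h^2\ge4\eps^2/N_0$, and $\|G_t-G_s\|_F^2\le4N_0B(\Theta_t,\Theta_s)$ for all $t$.

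Apply Lemma~\ref{lem:move} with $G=G_s$, $b=0$ and $\Lambda=5L$. The window has length $\tau\le120L\sqrt{N_0}/h\le\Gamma/\eps$, and it contains a time $t$ with $B(\Theta_t,\Theta_s)\ge h^2/(240LN_0)$. The derivation of Eq.~(\ref{eq:Bupper}) used no bound on the rank. It gives
\[
2B(\Theta_t,\Theta_s)\le6\rho\tau+2h\rho\tau^2\le C\rho L^2N_0/h\,.
\]
Since $L^8\le k\le N_0$, we obtain $\rho\ge c\,h^3/(L^3N_0^2)\ge c\,\eps^3/N_0^4$. This contradicts $\rho=\eps^3/N_0^5$ for $N_0$ large.

Hence $\cE_t\le(8\Gamma/t)^2$ on $(0,T_2)$. By Cauchy--Schwarz, the length of the path $W_t$ over $[s,2s]\cap[0,T_2)$ is at most $\sqrt{s\cE_s}\le8\Gamma/\sqrt s$. Summing over $s=N,2N,4N,\dots$ gives
\[
\int_N^{T_2}\|\dot W_t\|_F\,{\rm d}t\le28\,\Gamma/\sqrt N=28N_0^{-15}\,.
\]
By Theorem~\ref{thm:main}, $\|\Theta_N-\Theta_*\|_F\le C\sqrt{N_0}/N$, and so $\|W_N\|\le2\sqrt{N_0}$ by Eq.~(\ref{eq:DD}). Thus $\|W_t\|\le3\sqrt{N_0}$ on $[N,T_2)$, which forces $T_2=\infty$. The path has finite length, so it converges, and $\cE_t\to0$. Finally, for $t\ge N$,
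\[
\|\Theta_t-\Theta_*\|_F\le C\sqrt{N_0}/N+6\sqrt{N_0}\cdot28N_0^{-15}\le N_0^{-10}=\alpha^{c_*/4}\,.
\]
This completes the proof. \qed

\section{Proof of Theorems~\ref{thm:gauss} and~\ref{thm:subexp}}\label{sec:proofrandom}

Let $k=\lceil rL^8\rceil$. Constants now depend only on $K$ and $\ell$, and $n/(kp)$ is as large a constant as we need.

Let $\cS_j$ be the set of matrices of rank at most $j$ and unit Frobenius norm. By \cite[Lemma 3.1]{CP11}, it has a $\gamma$-net $\cN_j\subseteq\cS_j$ with at most $(9/\gamma)^{(p+1)j}$ points. The difference of two members of $\cS_j$ is a sum of two orthogonal matrices of rank at most $j$. For any seminorm $f$ and $\gamma\le1/3$, it follows that
\begin{equation}\label{eq:net}
\sup_{\cS_j}f\le2\max_{\cN_j}f\,,\qquad\inf_{\cS_j}f\ge\min_{\cN_j}f-3\gamma\max_{\cN_j}f\,.
\end{equation}
We fix $\gamma=1/(12K)$, so that $|\cN_j|\le e^{Cjp}$.

\subsection{Proof of Theorem~\ref{thm:gauss}}

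Let $f(H)=\<H,\hSigma H\>^{1/2}$. By the chi-squared tail bound, $1/(2K)\le f^2\le2K$ on $\cN_{2k}$, except with probability $2e^{Ckp-cn}\le e^{-p}$. Then Eq.~(\ref{eq:net}) gives Eq.~(\ref{eq:RE}) with $q=2k$, $\mu=1/(8K)$ and $\beta=8K$.

Given the design, $\<\nabla\cL(\Theta_*),H\>$ is centered Gaussian with variance $\sigma^2f(H)^2/n$. A union bound over $\cN_1$ gives $\|\nabla\cL(\Theta_*)\|\le\lambda\equiv C\sigma\sqrt{p/n}$, except with probability $e^{-p}$. By Remark~\ref{rem:LS}, RSC holds with parameters $(k,16K,\lambda)$.

An $n\times P$ standard Gaussian matrix satisfies $\sigma_1\le\sqrt P+\sqrt n+x$ and, if $P\ge n$, $\sigma_n\ge\sqrt P-\sqrt n-x$, except with probability $2e^{-x^2/2}$ \cite{DS01}. Take $P=p_1p_2$ and $x=\sqrt n/5$. We get $\|\hSigma\|\le n^2$. If $n\le p_1p_2/2$, we also get that the non-zero eigenvalues of $\hSigma$ are at least $1/(25K)$. The condition on $\alpha$ now implies the size assumptions of Theorems~\ref{thm:main} and~\ref{thm:limit}, which give (a) and (b). \qed

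\subsection{Proof of Theorem~\ref{thm:subexp}}

We verify RSC with $\lambda=C\sqrt{p/n}$ and a constant $\kappa$. Each event below fails with probability at most $Ce^{-p}$.

\subsubsection{Proof of Eq.~(\ref{eq:c})}

For fixed $H\in\cN_1$, the variables $\ell'(\<\Theta_*,X_i\>,Y_i)\<H,X_i\>$ are i.i.d., centered and sub-exponential. Bernstein's inequality and Eq.~(\ref{eq:net}) give $\|\nabla\cL(\Theta_*)\|\le C\sqrt{p/n}$.

\subsubsection{Proof of Eq.~(\ref{eq:b})}

For $v>0$ let $g_v(a)=\min(va^2,2|a|)$. If $a=\<H,X_1\>$ with $\|H\|_F=1$, the inequality $e^x\le1+xe^x$ gives
\[
\E\,e^{g_v(a)/(4K)}\le1+\frac v{4K}\,\E\big[a^2e^{|a|/(2K)}\big]\le e^{Cv}\,.
\]
Apply Markov's inequality, and take a union bound over $j\le k$, $H\in\cN_j$ and $v\in\{2^mjp/n:m=0,1,\dots\}$. Except with probability $\sum_{j,m}e^{-2^mjp}\le Ce^{-p}$, we get for all these choices
\[
\frac1n\sum_{i=1}^ng_v(\<H,X_i\>)\le Cv\,.
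\]

Now take any $\Theta,\Theta'$. Let $z_i=\ell'(\<\Theta',X_i\>,Y_i)-\ell'(\<\Theta,X_i\>,Y_i)$ and $\zeta^2=n^{-1}\sum_iz_i^2$. Since $0\le\ell''\le1$, we have $\zeta^2\le2B(\Theta',\Theta)$. Since $|z_i|\le2$, we have $|z_ia|\le z_i^2/v+g_v(a)$ for all $a$. Choosing the smallest admissible $v\ge\zeta$ and using Eq.~(\ref{eq:net}),
\[
\|\nabla\cL(\Theta')-\nabla\cL(\Theta)\|_{(j)}\le2\Big(\frac{\zeta^2}v+Cv\Big)\le C\Big(\zeta+\frac{jp}n\Big)\,.
\]
This implies Eq.~(\ref{eq:b}), because $(jp/n)^2\le jp/n$.

\subsubsection{Proof of Eq.~(\ref{eq:a})}

By (i) and the Paley--Zygmund inequality, $\prob(\<H,X_1\>^2\ge\|H\|_F^2/(2K))\ge3\pi_0$ for a constant $\pi_0>0$. For $\Theta,\Theta'$ of rank at most $2k$ and $M>0$, consider the set of pairs $(X,Y)$ such that
\begin{equation}\label{eq:sets}
\<\Theta'-\Theta,X\>^2\ge\frac{\|\Theta'-\Theta\|_F^2}{2K}\,,\qquad|\<\Theta,X\>|,\ |\<\Theta',X\>|,\ |Y|\le M\,.
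\end{equation}
Once $\Theta$ and $\Theta'$ are factorized, these sets are defined by a bounded number of polynomial inequalities, of bounded degree, in $4kp+1$ real parameters. Such a class has VC dimension at most a constant times the number of parameters \cite{GJ95}. By the VC bound \cite[Section 8.3]{Ver18} and the bounded differences inequality, all empirical frequencies of these sets are within $C\sqrt{kp/n}\le\pi_0$ of their probabilities, except with probability $e^{-p}$.

Suppose $\|\Theta\|_F,\|\Theta'\|_F\le\omega$. By Markov's inequality there is $M=M(\omega,K)$ for which the set (\ref{eq:sets}) has probability at least $2\pi_0$. It then contains at least $\pi_0n$ samples. Since $\ell''$ is bounded below on compact sets, we obtain
\begin{equation}\label{eq:local}
B(\Theta',\Theta)\ge\mu(\omega)\,\|\Theta'-\Theta\|_F^2\,,
\end{equation}
where $\mu(\omega)>0$ depends only on $\omega$, $K$ and $\ell$.

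It remains to show that $\cD$ is bounded. Let $\Theta\in\cD$ and $\Delta=\Theta-\Theta_*$, with $\|\Delta\|_F\ge1$. Put $\mu_1=\mu(K+1)$. By convexity and Eq.~(\ref{eq:local}),
\[
B(\Theta,\Theta_*)\ge\|\Delta\|_F\,B\big(\Theta_*+\Delta/\|\Delta\|_F,\,\Theta_*\big)\ge\mu_1\|\Delta\|_F\,.
\]
As $\lambda\sqrt{2k}\le\mu_1/2$, it follows that
\[
\frac{\mu_1}2\|\Delta\|_F\le\cL(\Theta)-\cL(\Theta_*)\le1+\cL(0)-\cL(\Theta_*)\le1+\frac1n\sum_{i=1}^n|\<\Theta_*,X_i\>|\,.
\]
By (i), the last average is at most $2K^2$, except with probability $e^{-n}$. Thus $\cD$ lies in a ball of constant radius, and Eq.~(\ref{eq:local}) gives Eq.~(\ref{eq:a}).

\subsubsection{Conclusion}

Except with probability $2np^2e^{-n/K}\le e^{-p}$, every entry of every $X_i$ is at most $n$ in modulus. Then $\nabla\cL$ is $n^4$-Lipschitz. The condition $\alpha\le n^{-C}$ ensures that $\alpha\le\alpha_*$ and $N\ge n^4$. Theorem~\ref{thm:main} applies with $T=1/\lambda$. \qed

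\subsection{Proof of Corollary~\ref{cor:net}}

Set $U=(A_+,A_-)$ and $V=(A_+,-A_-)$. Then $UV^{\sT}=\Theta$ is symmetric, and the singular values of $W$ are those of $\sqrt2A_+$ together with those of $\sqrt2A_-$. The matrix $R=-\nabla\cL(\Theta)$ is symmetric, and the network moves in the direction $(2RA_+,-2RA_-)$. Thus $(U,V)$ moves in the direction $(2RV,2RU)$, which is factorized gradient descent at twice the speed.

For symmetric $H$, diagonalization shows that $\<H,xx^{\sT}-\id\>$ has variance $2\|H\|_F^2$ and sub-exponential norm at most $C\|H\|_F$. For antisymmetric $H$ it vanishes. After enlarging $K$, the first bound in (i) therefore holds for all $H$, and the second for symmetric $H$. The second bound was used only to prove Eq.~(\ref{eq:a}), with $H$ proportional to $\Theta'-\Theta$. So RSC holds for the symmetric members of $\cD$, which suffices by Theorem~\ref{thm:main}. \qed

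\appendix

\section{Proof of technical lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:count}}

Fix $t$, and let the columns of $E\in\reals^{p\times k}$ be the top $k$ right singular vectors of $\Pi_t$. Put $v(s)=\frac12\log\det(E^{\sT}\Pi_s^{\sT}\Pi_sE)$. Then $v(0)=0$ and $v(t)\ge k\log\sigma_k(\Pi_t)$. If $P_s$ is the orthogonal projector onto the range of $\Pi_sE$, then $v'(s)=\<A_s,P_s\>\le\sqrt k\,\|A_s\|_{(k)}$. Integrating over $[0,t]$ proves the lemma.

\subsection{Proof of Lemma~\ref{lem:move}}

For $0\preceq P\preceq\id$, define a self-adjoint operator on symmetric matrices by
\[
\cM_P(S)\equiv PS(\id-P)+(\id-P)SP\,.
\]
In an eigenbasis of $P$, with eigenvalues $\pi_i$, it multiplies entry $(i,l)$ by
\begin{equation}\label{eq:mult}
\pi_i(1-\pi_l)+\pi_l(1-\pi_i)=\pi_i(1-\pi_i)+\pi_l(1-\pi_l)+(\pi_i-\pi_l)^2\in[0,1]\,.
\end{equation}
In particular $\|\cM_P(H)\|_F^2\le\<\cM_P(H),H\>$. Also $\cM_P(H)$ has rank at most $2j$.

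Next we show that $\<\cM_P(H),G-H\>\ge0$. Work in an eigenbasis of $G$, and let $x_i$ and $y_i$ be the diagonal entries of $H$ and $G-H$. Then $x_iy_i=b|x_i|$ and $x_iy_l\le b|x_i|$ for all $i,l$. Hence
\[
\frac12\<\cM_P(H),G-H\>=\sum_iP_{ii}x_iy_i-\sum_{i,l}P_{il}^2x_iy_l\ge b\sum_i|x_i|\,(P-P^2)_{ii}\ge0\,.
\]
Combining these facts, we get for any symmetric $A$
\begin{align}
\<\cM_P(H),A\>&\ge\<\cM_P(H),H\>-\|\cM_P(H)\|_F\|A-G\|_{(2j)}\nonumber\\
&\ge\frac12\<\cM_P(H),H\>-\frac12\|A-G\|_{(2j)}^2\,.\label{eq:pointwise}
\end{align}

Let $Z_t=\Pi_t\Pi_t^{\sT}$ and $P_{t,u}=Z_t(Z_t+e^u\id)^{-1}$, and consider the potential
\[
\Psi(t)\equiv\int_{-3\Lambda}^{3\Lambda}\<H,P_{t,u}\>\,{\rm d}u\,.
\]
Since $0\preceq P_{t,u}\preceq\id$, we have $\Psi(\tau)-\Psi(0)\le6\Lambda\|H\|_*$. From $\dot Z_t=A_tZ_t+Z_tA_t$ we get
\[
\partial_tP_{t,u}=e^u(Z_t+e^u\id)^{-1}\dot Z_t\,(Z_t+e^u\id)^{-1}=\cM_{P_{t,u}}(A_t)\,.
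\]

For fixed $t$, the matrices $P_{t,u}$ share an eigenbasis. Their eigenvalues are $\pi_i(u)=1/(1+e^{u-z_i})$, where $e^{z_i}$ are the eigenvalues of $Z_t$, and $|z_i|\le2\Lambda$. As $\Lambda\ge2$, the range of integration contains $[z_i-2,z_i+2]$. On that interval $\pi_i(1-\pi_i)=-\pi_i'$ integrates to $\tanh1>1/2$. So each multiplier in Eq.~(\ref{eq:mult}) integrates to at least $1$. Integrating Eq.~(\ref{eq:pointwise}) over $u$ gives
\[
\Psi'(t)\ge\frac12\|H\|_F^2-3\Lambda\,\|A_t-G\|_{(2j)}^2\,.
\]
If the lemma failed, we would have $\Psi'>\|H\|_F^2/4$ on $[0,\tau]$. Then $\Psi(\tau)-\Psi(0)>6\Lambda\|H\|_*$, a contradiction.

\subsection{Proof of Lemma~\ref{lem:align}}

Replacing $W'$ by $W'O$ changes neither $\Theta'$ nor $\|W'^{\sT}JW'\|_F$. We may thus assume $O=\id$, and then optimality means that $W^{\sT}W'$ is symmetric and positive semidefinite. Let $Z=W'W'^{\sT}-WW^{\sT}=WD^{\sT}+DW^{\sT}+DD^{\sT}$. Its upper right block is $\Theta'-\Theta$, which gives Eq.~(\ref{eq:expand}).

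With $S=W'+W$ we have $Z=(SD^{\sT}+DS^{\sT})/2$. The matrix $S^{\sT}D=W'^{\sT}W'-W^{\sT}W$ is symmetric, and $S^{\sT}S-D^{\sT}D=4W^{\sT}W'\succeq0$. Hence
\[
2\|Z\|_F^2=\tr(S^{\sT}S\,D^{\sT}D)+\tr\big((S^{\sT}D)^2\big)\ge\|DD^{\sT}\|_F^2\,.
\]
On the other hand,
\[
\|Z\|_F^2-4\|\Theta'-\Theta\|_F^2=\<Z,JZJ\>=\|W^{\sT}JW\|_F^2+\|W'^{\sT}JW'\|_F^2-2\|W^{\sT}JW'\|_F^2\,.
\]
The last two displays imply Eq.~(\ref{eq:procrustes}).

\subsection{Proof of Lemma~\ref{lem:decay}}\label{app:decay}

Fix $\eps>\eps_0$. The set $I_\eps=\{t\le T':\eps^2\le\cE_t\le4\eps^2\}$ is empty or an interval $[a,a']$. In the latter case, let $s$ be the largest minimizer of $\cE_t+\eps^3t/\Gamma$ on $I_\eps$. Comparing with $t=a$ gives $s-a\le3\Gamma/\eps$. If $s+\Gamma/\eps\le a'$, the hypothesis at $s$, applied with $\sqrt{\cE_s}\ge\eps$, would produce a larger minimizer. So $I_\eps$ has length at most $4\Gamma/\eps$.

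If $\cE_t=\eps^2$ with $\eps>\eps_0$, then $[0,t]$ is covered by the sets $I_{2^i\eps}$, $i\ge0$. Hence $t\le8\Gamma/\eps$, as claimed.

\section{The confounding direction in the example}\label{app:example}

\begin{claim}
Consider the gradient flow for the loss (\ref{eq:example}), started from $W_0=\alpha\,\id_{2d}$. Assume $g\equiv\delta\sqrt r>1$, and fix $\gamma\in(1/g,1)$. Then $\Theta_{\gamma L}\to g\,e_de_d^{\sT}$ as $\alpha\to0$.
\end{claim}

\begin{proof}
The gradient is diagonal at diagonal matrices. By uniqueness of the flow, $\Theta_t$ is diagonal and equals $\alpha^2\sinh(-2\int_0^t\nabla\cL(\Theta_s)\,{\rm d}s)$. By symmetry $\Theta_t=x_t\Theta_*+z_te_de_d^{\sT}$, where $x_0=z_0=0$ and
\[
\dot x=2\sqrt{x^2+\alpha^4}\,(1-x-az)\,,\qquad\dot z=2\sqrt{z^2+\alpha^4}\,\big(g(1-x)-z\big)\,.
\]
Since $ag=\delta^2<1$, the trajectory can leave $[0,1/2]\times[0,g]$ only through the side $x=1/2$. Inside this rectangle, $x_t\le\alpha^2\sinh(2t)\le\alpha^{2-2\gamma}$ for $t\le\gamma L$. So for small $\alpha$ it stays inside up to time $\gamma L$, and $x_t\to0$ uniformly.

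Fix a small $\eps>0$ with $\gamma(g-2\eps)>1$, and take $\alpha$ so small that $gx_t\le\eps$. While $z\le\eps$, the derivative of ${\rm arsinh}(z/\alpha^2)$ is at least $2(g-2\eps)$. Hence $z$ reaches $\eps$ by time $L/(g-2\eps)+O(1)$. For $z\in[\eps,g-2\eps]$ we have $\dot z\ge2\eps^2$. It follows that $z_{\gamma L}\in[g-2\eps,g]$ for small $\alpha$.
\end{proof}

\end{document}
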